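\documentclass[twocolumn,english,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\mt}{\mathrm}
\newcommand{\mf}{\mathbf}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ab}{\bar a}
\newcommand{\Xb}{\bar X}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\begin{document}

\title{Low-field Feshbach resonances in $^3\mathrm{He}^*$--$^4\mathrm{He}^*$ mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We predict four $s$-wave Feshbach resonances between 0.5 and 3.5~mT in mixtures of metastable $^3$He and $^4$He, with Penning ionization included. All four originate from the weakly bound level of the quintet potential. We solve a quantum-defect model in closed form, without fit parameters, and derive bounds that hold for all phases of the poorly known singlet and triplet potentials. The strongest resonance occurs for oppositely stretched spins at $B_0=0.50$~mT, and these potentials can shift it by only 2\%. The modulus of the inter-isotope scattering length rises there from about $90\,a_0$ to about $4300\,a_0$, and its real part changes sign. Ionization does not remove the resonances, but it is strongly enhanced near them.
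\end{abstract}

\maketitle

\section{Introduction}

\noindent Helium atoms in the metastable $2\,^3\mt S_1$ state (He*) can be detected one by one, and both isotopes have been cooled to quantum degeneracy~\cite{vassen:12,mcnamara:06}. What these gases lack is a convenient Feshbach resonance~\cite{chin:10}. The obstacle is Penning ionization (PI). Only pairs with total electron spin $S=2$ are protected against it. Molecular levels with $S=0$ or 1 ionize so rapidly that the resonances they would cause are washed out.

The first search was made by Goosen \emph{et al.}~\cite{goosen:10} with the Asymptotic Bound-state Model (ABM), which leaves out PI. Its main prediction was a broad $^3$He*--$^4$He* resonance at $121^{+53}_{-46}$~mT, where the error bars come from the triplet potential. A narrow $^4$He* resonance predicted in the same work was looked for and not seen~\cite{borbely:12}. Hirsch \emph{et al.}~\cite{hirsch:21} then added a magnetic field to the close-coupled model of Ref.~\cite{cocks:19}, which includes PI, and examined the two lowest channels of each isotope combination. They did not find the broad resonance. The resonances that survive PI in their calculation lie at 475~mT or above, and the quoted widths are $5~\mu$T. They also found a spike in one heteronuclear cross section below 10~mT, corresponding to a factor of about 5 in the scattering length, which they classified as a non-Feshbach feature. They concluded that none of the resonances is readily usable.

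In this paper we show that the heteronuclear mixture has four resonances below 5~mT. One of them accounts for the spike of Ref.~\cite{hirsch:21}. The other three are stronger and sharper. They occur in channels that were not examined in Ref.~\cite{hirsch:21}, and that were set aside in Ref.~\cite{goosen:10} as too prone to ionization. The strongest lies at 0.50~mT, three orders of magnitude below the heteronuclear resonances of Ref.~\cite{hirsch:21}, and changes the modulus of the scattering length by a factor of 50. We also bound the position and strength of each resonance without knowing the singlet and triplet scattering lengths.

The mechanism involves a weakly bound level and a difference in $g$-factors. Resonances of this kind are known for cesium at ultralow fields~\cite{papoular:12}, and as orbital Feshbach resonances of alkaline-earth-like atoms~\cite{zhang:15,cheng:16}. The question for He* is whether such a resonance can survive when nearly every close encounter outside the $S=2$ potential ends in ionization.

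We recall the quantum-defect model in Sect.~\ref{sect:model} and determine its parameters in Sect.~\ref{sect:molecular}. In Sect.~\ref{sect:loss} we select the entrance channels and bound the effect of PI. The resonances are obtained in Sect.~\ref{sect:FR}.

\section{The quantum-defect model}\label{sect:model}

We use multichannel quantum-defect theory with a frame transformation~\cite{burke:98,gao:05}, and describe loss by complex short-range parameters~\cite{idziaszek:10}. This section contains no new results. The Hamiltonian of the relative motion is
\begin{equation}
\mathcal H=\frac{\mf p^2}{2\mu}+\mathcal H_\mt{int}+\sum_{S=0}^{2}V_S(r)\hat P_S .
\end{equation}
Here $\mathcal H_\mt{int}$ contains the hyperfine and Zeeman energies, and $\hat P_S$ projects onto total electron spin $S$. The potentials $V_0$ and $V_1$ are absorbing, and $V_2$ is real. Beyond $r_0\approx20\,a_0$ the three potentials merge and approach $-C_6/r^6$. With $C_6=3276.68$~a.u.~\cite{yan:98} and $\mu=3135.3\,m_e$, the van der Waals length is $r_6=(2\mu C_6/\hbar^2)^{1/4}=67.33\,a_0$. The mean scattering length~\cite{gribakin:93} and the associated energy are
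\begin{equation}
\ab=0.47799\,r_6=32.18\,a_0,\quad
\bar E=\frac{\hbar^2}{2\mu\ab^2}=h\times1013.2~\mt{MHz}.
\end{equation}

At zero energy the $s$-wave radial equation for the tail is solved by $\varphi=C\sqrt r\,J_{1/4}(z)$ and $\tilde\varphi=-C\sqrt r\,Y_{1/4}(z)$, where $z=r_6^2/2r^2$. We choose $C$ such that $\varphi\to\ab$ at large $r$, which gives $\tilde\varphi\to r-\ab$. At other energies $\varphi$ and $\tilde\varphi$ are the solutions with the same short-range form. The regular solution in the potential $V_S$ continues outward as $\varphi-K_S\tilde\varphi$, so its scattering length is
\begin{equation}\label{eq:aS}
a_S=\ab\,(1+1/K_S).
\end{equation}
Decomposing the Bessel functions into traveling waves gives the probability of ionization at short range,
\begin{equation}\label{eq:P}
P_\mt{ion}=1-\left|\frac{K_S-i}{K_S+i}\right|^2 .
\end{equation}

At an energy $t^2\bar E$ below threshold, the decaying solution is $\varphi-\chi(t)\tilde\varphi$ with a real function $\chi$. A single potential therefore has a bound state when $K_S=\chi(t)$. Gao's expansion~\cite{gao:04} reads $t^2=\chi^2(1+g_1\chi+g_2\chi^2+\dots)$, with $g_1=0.9179$ and $g_2=\frac54g_1^2-2$. Inverting it gives
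\begin{equation}\label{eq:chi}
\chi(t)=t-0.459\,t^2+t^3+O(t^4).
\end{equation}
Further below threshold one has $\chi=\tan\Phi$, with~\cite{raab:08}
\begin{equation}\label{eq:wkb}
\Phi\simeq-\frac\pi8+0.647\,y+\frac{0.204}{y},\qquad y=(t\,r_6/\ab)^{2/3}.
\end{equation}

For coupled channels the regular solutions are $(\varphi-\tilde\varphi K)c$, where $c$ is a vector in spin space and $K=\sum_SK_S\hat P_S$. Consider a collision at the threshold of the only open channel $\ket o$. For a closed channel $j$ that lies $t_j^2\bar E$ higher we put $X_j=\chi(t_j)$, and for the open channel we put $X_0=0$. Decay at large $r$ requires $(Kc)_j=X_jc_j$ in each closed channel. With the normalization $(Kc)_0=1$ these conditions become $(K-X)c=\ket o$, where $X=\mt{diag}(X_j)$. The open component then tends to $-(r-\ab-\ab c_0)$, so that
\begin{equation}\label{eq:a}
a=\ab\left[1+\bra o(K-X)^{-1}\ket o\right].
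\end{equation}

\section{Molecular states}\label{sect:molecular}

We label the atomic states as in Ref.~\cite{goosen:10}. The letters a, b, c, d denote the sublevels $m_f=-\frac32,\dots,+\frac32$ of the $f=\frac32$ manifold of $^3$He*. The letters A, B, C denote the sublevels $m=-1,0,+1$ of $^4$He*. The $f=\frac12$ manifold lies higher by $E_\mt{hf}=h\times6739.7$~MHz~\cite{rosner:70}.

The projection $M=m_f+m$ is conserved. The $g$-factors of the two atoms are close to $4/3$ and 2. At low field the $f=\frac32$ thresholds with a given $M$ therefore form a ladder $j\delta$, with $j=0,1$ or $j=0,1,2$, which rises with $m$. Its spacing is
\begin{equation}\label{eq:delta}
\delta\simeq\tfrac23\mu_BB=h\times9.33~\mt{MHz}\times B/\mt{mT}.
\end{equation}
Hence $X_j=\chi(t\sqrt j)$, with $B=108.6\,t^2$~mT.

In the range of interest $\delta/E_\mt{hf}<0.01$. We therefore use the zero-field hyperfine states, and give all $f=\frac12$ channels their zero-field value $X_h$ of $\chi$. These channels can then be eliminated separately for each value of the total spin $F$ of the pair. Equation~(\ref{eq:a}) remains valid on the two or three $f=\frac32$ channels, with
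\begin{equation}\label{eq:KF}
K=K_{5/2}\hat P_{5/2}+K_{3/2}\hat P_{3/2}+K_{1/2}\hat P_{1/2},
\end{equation}
where the indices now denote $F$. Equations~(\ref{eq:a})--(\ref{eq:KF}) define our model. Its accuracy is discussed at the end of Sect.~\ref{sect:FR}.

\subsection*{S=2 potential}

The only nuclear spin is $\frac12$, so $F=\frac52$ requires $S=2$. It also cannot be formed from $f=\frac12$. At zero field the $F=\frac52$ states thus scatter in the quintet potential alone, for every $M$, and $K_{5/2}=K_2$. This property does not rely on the frame transformation.

The least bound quintet level of $^3$He*--$^4$He* is a halo state. Its binding energy $E_2=h\times4.84$~MHz was obtained in Ref.~\cite{goosen:10} by mass scaling the measured $^4$He*$_2$ level~\cite{moal:06}. Equations~(\ref{eq:aS}) and (\ref{eq:chi}) give
\begin{equation}
K_2=0.06725,\qquad a_2=511\,a_0=27.0~\mt{nm},
\end{equation}
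which is consistent with the measured scattering length~\cite{kannan:24}. The smallness of $K_2$ is responsible for everything that follows.

\subsection*{S=0,1 potentials}

The phases of the singlet and triplet potentials are uncertain, and we leave them arbitrary. The ionization probability is better known. It is about $0.975$ for $^4$He*~\cite{muller:91}, and $-\ln(1-P_\mt{ion})$ scales as the transit time, or as $\sqrt\mu$. This gives $0.967$ for the mixture. We assume only that $P_\mt{ion}\ge0.96$. By Eq.~(\ref{eq:P}), $K_0$ and $K_1$ then lie in a disk of radius $5/12$ around $13i/12$, so that
\begin{equation}\label{eq:disk}
\Im K_{0,1}\ge\tfrac23,\qquad |K_1-K_2|\le1.51 .
\end{equation}
For the $f=\frac12$ channels $t=2.58$, and Eq.~(\ref{eq:wkb}) gives $\Phi=1.66$ and $X_h\approx-11$. For our bounds we need only $|K_2-X_h|\ge5$, which holds for $1.38\le\Phi\le1.77$.

For $F=\frac32$ the spins $S=1$ and 2 contribute. The channel a+B has triplet weight $\frac12$, and its $F=\frac32$ weight is $\frac35$. The state with $f=\frac32$, $F=\frac32$ therefore has triplet weight $\frac56$, which leaves $\frac16$ for its $f=\frac12$ partner. With $L=K_1-K_2$, elimination of the partner gives
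\begin{equation}\label{eq:K32}
K_{3/2}=K_2+\frac{5L/6}{1+L/[6(K_2-X_h)]}.
\end{equation}
Since $K_2-X_h$ is real,
\begin{equation}
\Im K_{3/2}=\frac{\frac56\,\Im K_1}{\left|1+L/[6(K_2-X_h)]\right|^2}
\ge\frac{5/9}{1.051^2}>\frac12 .
\end{equation}

For $F=\frac12$ the spins $S=0$ and 1 contribute, and the $2\times2$ matrix $K$ is a real rotation of $\mt{diag}(K_0,K_1)$. Eliminating the second ($f=\frac12$) channel means finding $c=(1,\xi)$ such that $[K-\mt{diag}(0,X_h)]c=(K_{1/2},0)$. We multiply by $c^\dagger$ and take the imaginary part, which gives $\Im K_{1/2}=c^\dagger(\Im K)c\ge\frac23$. Thus, for all singlet and triplet phases,
\begin{equation}\label{eq:half}
\Im K_{3/2}\ge\tfrac12,\qquad \Im K_{1/2}\ge\tfrac12 .
\end{equation}

The bounds below use nothing about $V_0$ and $V_1$ except Eq.~(\ref{eq:half}). For nominal values we take complete absorption, $K_0=K_1=i$, which gives
\begin{equation}\label{eq:nominal}
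K_{3/2}=0.024+0.835\,i,\qquad K_{1/2}=i .
\end{equation}

\section{Inelastic decay processes}\label{sect:loss}

Spin-exchange relaxation is energetically forbidden in the lowest channel of each $M$. Apart from the fully stretched channels, which have no partner to couple to, there are four such channels: b+A, c+A, d+A and d+B. In the first three each component is long-lived by itself, because A is spin stretched and identical fermions have no $s$-wave collisions. The channel d+B is of use only for dilute $^4$He*, since atoms in state B ionize each other.

These channels are far from being pure quintet states. The quintet fraction of d+A is only $\frac16$. We now show that the sharpness of a resonance is governed by the quintet purity of the molecular state, which is very high.

\subsection*{Effect on Feshbach resonances}

Let $\ket v$ be the $F=\frac52$ state with the given $M$. Its components in the channels $j$ are $\sqrt{p_j}$, where the $p_j$ are the squared Clebsch--Gordan coefficients listed in Table~\ref{tab:input}. We define the mean and the variance of the channel functions,
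\begin{equation}
\Xb=\sum_jp_jX_j,\qquad \sigma^2=\sum_jp_jX_j^2-\Xb^2 .
\end{equation}
In the manner of Feshbach~\cite{feshbach:62} we split spin space into $\ket v$ and its complement, with projector $Q=1-\ket v\bra v$. The matrix $K$ does not couple the two parts. They are coupled only through the vector $\ket w=QX\ket v$, for which
\begin{equation}\label{eq:w}
\|w\|=\sigma,\qquad \langle o|w\rangle=-\sqrt{p_0}\,\Xb .
\end{equation}
The second relation follows from $X\ket o=0$.

Let $R$ be the inverse of $Q(K-X)Q$ on the range of $Q$. All vectors above are real and $K-X$ is symmetric. Block inversion of Eq.~(\ref{eq:a}) therefore gives
\begin{equation}\label{eq:main}
\frac a\ab=1+\bra oR\ket o+\frac{N^2}{D},
\end{equation}
with
\begin{align}
D&=K_2-\Xb-\bra wR\ket w,\label{eq:D}\\
N&=\sqrt{p_0}+\bra oR\ket w.\label{eq:N}
\end{align}
All dependence on the singlet and triplet potentials is contained in $R$.

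Strong ionization keeps $R$ small. For any $\psi$ in the range of $Q$, put $\phi=Q(K-X)\psi$. Since $X$ is real, Eq.~(\ref{eq:half}) gives $\Im\langle\psi|\phi\rangle\ge\frac12\|\psi\|^2$. This shows that $R$ exists, and that
\begin{equation}
\|\psi+i\phi\|^2=\|\psi\|^2+\|\phi\|^2-2\,\Im\langle\psi|\phi\rangle\le\|\phi\|^2 .
\end{equation}
Because $\psi=R\phi$, we conclude that $\|R+iQ\|\le1$. We insert $R=-iQ+(R+iQ)$ into Eqs.~(\ref{eq:main})--(\ref{eq:N}) and use Eq.~(\ref{eq:w}). With $q=\|Qo\|^2=1-p_0$, the result is
\begin{align}
\left|D-(K_2-\Xb+i\sigma^2)\right|&\le\sigma^2,\label{eq:bD}\\
\left|N-\sqrt{p_0}\,(1+i\Xb)\right|&\le\sigma\sqrt q,\label{eq:bN}\\
\left|\bra oR\ket o+iq\right|&\le q.\label{eq:bR}
\end{align}

When $\Xb$ is close to $K_2$, the variance $\sigma^2$ is of order $K_2^2$. The ionizing potentials thus enter $D$ only at second order in the small parameter $K_2$. Physically, the Zeeman splitting rotates the spin state at distances of order $a_2$, but only a fraction of order $\sigma^2$ of the wave function at short range acquires singlet or triplet character.

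\section{Feshbach resonances}\label{sect:FR}

We first identify the molecular state that causes the resonances. We then derive the bounds, evaluate the nominal parameters, and discuss two channels in detail. The results are collected in Table~\ref{tab:summary}.

\subsection*{The dressed bound state}

A quasi-bound state at an energy $E_b$ below the entrance threshold is a zero of $\det(K-X)$, where now $X_j=\chi\bigl(\sqrt{(E_b+j\delta)/\bar E}\bigr)$ for all $j$, including $j=0$. The same block inversion reduces this condition to $D=0$. To leading order in $K_2$ the last term of Eq.~(\ref{eq:D}) drops out and $\chi(t)=t$, so that
\begin{equation}\label{eq:bound}
\sqrt{E_2}=\sum_jp_j\sqrt{E_b+j\delta}.
\end{equation}
The right-hand side increases with both $E_b$ and $\delta$. There is consequently one level for each $M$. It starts as the quintet halo state at $B=0$, and reaches the threshold quadratically at
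\begin{equation}\label{eq:law}
\delta_0=E_2\Big/\Big(\sum_jp_j\sqrt j\Big)^2 .
\end{equation}
This gives 0.49, 0.94, 1.44 and 3.24~mT for d+A, c+A, d+B and b+A, respectively. The ionization width follows at the next order as $2|\Im\bra wR\ket w|/(\partial\Xb/\partial E_b)$. It is of order $K_2E_2$, and it vanishes as $B^2$ at low field.

Linearizing Eq.~(\ref{eq:bound}) in $\delta$ gives $E_b=E_2-\delta\sum_jjp_j$, which is the Zeeman shift of the halo state in first order. For b+A this line meets the threshold at 1.3~mT. It reproduces the ABM level crossing that was noted in Ref.~\cite{goosen:10} before threshold effects were added, and that is absent from the final predictions of that paper. By the Cauchy--Schwarz inequality, Eq.~(\ref{eq:law}) always lies above the linear estimate. Threshold effects thus move the crossing to higher field, by a factor 2.5 for b+A, but do not remove it.

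\subsection*{Bounds for arbitrary singlet and triplet phases}

We define the resonance position $B_0$ by $\Re D=0$. Let $B_-$ and $B_+$ be the lowest fields at which
\begin{equation}\label{eq:window}
\Xb+\sigma^2=K_2\quad\text{and}\quad \Xb-\sigma^2=K_2 ,
\end{equation}
respectively. They depend only on the quintet potential. By Eq.~(\ref{eq:bD}), $\Re D>0$ for $B<B_-$, and $\Re D\le0$ at $B_+$. Since $D$ is continuous, a resonance exists with
\begin{equation}\label{eq:exist}
B_-\le B_0\le B_+ .
\end{equation}
At $B_0$ the number $D$ is purely imaginary, so Eq.~(\ref{eq:bD}) gives $|D|\le2\sigma^2$. Equation~(\ref{eq:bN}) gives $|N|\ge\sqrt{p_0}-\sigma\sqrt q$, which is positive in all four cases. Together with Eqs.~(\ref{eq:main}) and (\ref{eq:bR}), this yields
\begin{equation}\label{eq:lower}
\frac{|a(B_0)|}{\ab}\ge\frac{\bigl(\sqrt{p_0}-\sigma\sqrt q\bigr)^2}{2\sigma^2}-q-\sqrt{1+q^2}.
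\end{equation}
Since $\sigma$ grows with $B$ in this range, it may be replaced by its value at $B_+$.

Equations~(\ref{eq:exist}) and (\ref{eq:lower}) are our main result. Within the model they hold for every pair of potentials that satisfies Eq.~(\ref{eq:half}). For d+A, for instance, Eq.~(\ref{eq:chi}) gives
\begin{equation}\label{eq:dA}
\Xb=1.0243\,t-0.551\,t^2+1.449\,t^3,
\end{equation}
and $\sigma^2=0.142\,\Xb^2$ near the resonance. Equation~(\ref{eq:window}) is solved by $t=0.0670$ and $t=0.0684$, that is, $B_-=0.488$~mT and $B_+=0.508$~mT. At $B_+$ we have $\sigma^2=6.56\times10^{-4}$, and Eq.~(\ref{eq:lower}) gives $|a(B_0)|>2000\,a_0$.

\subsection*{Nominal positions and widths}

Close to $B_0$ we may write $D\simeq-\Xb'(B-B_0)+i\,\Im D$, where $\Xb'=d\Xb/dB$. The scattering length then traces a circle in the complex plane, as it does for any resonance with decay~\cite{hutson:07}. The diameter of the circle and the full width of the resonance are
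\begin{equation}\label{eq:ares}
a_\mt{res}=\frac{\ab\,|N|^2}{\Im D},\qquad \gamma=\frac{2\,\Im D}{\Xb'} .
\end{equation}

We evaluate these with Eq.~(\ref{eq:nominal}). For the two-channel cases $M=\pm\frac32$, $R$ is the number $(K_{3/2}-p_0X_1)^{-1}$. For $M=\frac12$ it is a $2\times2$ matrix in the basis
\begin{equation}
\begin{aligned}
\ket{F=\tfrac32}&=\bigl(\sqrt{2/5},\ \sqrt{1/15},\ -\sqrt{8/15}\bigr),\\
\ket{F=\tfrac12}&=\bigl(\sqrt{1/2},\ -\sqrt{1/3},\ \sqrt{1/6}\bigr),
\end{aligned}
\end{equation}
where the components refer to $j=0,1,2$. For $M=-\frac12$ their order is reversed. The intermediate values are given in Table~\ref{tab:input}.

\begin{table}
\caption{\label{tab:input} Weights $p_j$ of the $F=\frac52$ state, and the quantities in Eq.~(\ref{eq:main}) at the nominal resonance position.}
\begin{tabular}{cccccc}
\hline\hline
channel & $p_0,p_1,p_2$ & $t$ & $10^3\sigma^2$ & $10^3\,\Im D$ & $N$\\
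\hline\\[-2ex]
d+A & $\frac1{10},\frac35,\frac3{10}$ & 0.0677 & 0.643 & 0.754 & $0.316+0.024i$\\[.5ex]
c+A & $\frac3{10},\frac35,\frac1{10}$ & 0.0942 & 2.05 & 2.43 & $0.548+0.043i$\\[.5ex]
d+B & $\frac25,\frac35$ & 0.1169 & 3.02 & 3.62 & $0.634+0.051i$\\[.5ex]
b+A & $\frac35,\frac25$ & 0.1790 & 6.94 & 8.24 & $0.780+0.063i$\\[.5ex]
\hline\hline
\end{tabular}
\end{table}

The strength scales as $a_\mt{res}\sim\ab p_0/\sigma^2$, which is of order $a_2^2/\ab$. The channel with the smallest quintet fraction has the strongest resonance. Its molecular state resides mostly in two closed channels with similar values of $X_j$, and this makes $\sigma^2$ small.

\subsection*{The d+A channel}

In this channel both atoms are spin stretched, in opposite directions. The mixture can be prepared in an optical trap from the usual d+C mixture~\cite{mcnamara:06}, by a radio-frequency sweep that addresses only $^4$He*. At zero field the nominal scattering length is $(80-31i)\,a_0$. Its modulus reaches $4300\,a_0$ at $B_0=0.498$~mT. In the circle approximation its real part has extremes of about $+2500\,a_0$ and $-1800\,a_0$, just below and just above $B_0$.

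The change of sign also holds for all singlet and triplet phases. Consider the fields at which $K_2-\Xb=\pm3\sigma^2$. By Eq.~(\ref{eq:dA}) these are 0.470 and 0.529~mT, where $\sigma^2$ is less than $6.1\times10^{-4}$ and $6.9\times10^{-4}$, respectively. Inverting the disk of Eq.~(\ref{eq:bD}) shows that $\sigma^2/D$ lies within a distance $\frac19$ of $(\pm3-i)/9$. At both fields Eq.~(\ref{eq:bN}) gives $|N|^2\ge0.084$ and $-0.02\le\theta\le0.30$, where $\theta=\arg N^2$. Therefore
\begin{equation}
\pm\Re\frac{N^2}{D}\ge\frac{|N|^2}{9\sigma^2}\,(3\cos\theta\pm\sin\theta-1).
\end{equation}
The last factor is at least 1.97 for the upper sign and 1.57 for the lower sign. By Eq.~(\ref{eq:bR}), the remaining terms of Eq.~(\ref{eq:main}) have a real part between 0.1 and 1.9. We obtain
\begin{equation}
\begin{aligned}
\Re a&>+900\,a_0&&\text{at } B=0.470~\mt{mT},\\
\Re a&<-600\,a_0&&\text{at } B=0.529~\mt{mT}.
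\end{aligned}
\end{equation}

The resonance comes with strong loss. With $\beta=-\Im a$ and relative wave number $k$, the elastic cross section and the ionization rate coefficient are~\cite{hutson:07}
\begin{equation}\label{eq:rates}
\sigma_\mt{el}=\frac{4\pi|a|^2}{\eta},\quad
K_\mt{PI}=\frac{4\pi\hbar\beta}{\mu\eta},\quad
\eta=1+2k\beta+k^2|a|^2 .
\end{equation}
At zero energy $K_\mt{PI}$ rises from $8\times10^{-10}$~cm$^3$/s at $B=0$ to $1\times10^{-7}$~cm$^3$/s at $B_0$. At a collision energy of $k_B\times1~\mu$K the peak value is $4\times10^{-8}$~cm$^3$/s, and the ratio $k|a|^2/\beta$ of elastic to ionizing collisions is about 0.6. This energy is a tenth of the width $\gamma$ expressed in terms of $\delta$, so thermal broadening is small. The resonance should appear as a sharp peak in the ion signal.

\subsection*{The b+A channel}

This is the only one of the four channels for which a close-coupled calculation in a field is available. With $K_{3/2}$ from Eq.~(\ref{eq:nominal}), Eq.~(\ref{eq:a}) gives $|a|=320\,a_0$ at zero field. The maximum is $2500\,a_0$ at 3.3~mT, slightly below $B_0$ because $\sigma^2$ varies across this wide resonance. By Eq.~(\ref{eq:rates}) the elastic cross section rises by a factor of 60 at zero energy, and by about 35 at $1~\mu$K.

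Hirsch \emph{et al.}~\cite{hirsch:21} report a spike between 0 and 10~mT in this channel, with a variation of about a factor of 30. We identify it with the level of Eq.~(\ref{eq:bound}) crossing the threshold. It is a Feshbach resonance with decay, in the sense of Ref.~\cite{hutson:07}. Its width is half its position, so it is not expected to have a Fano shape as a function of $B$.

\begin{table}
\caption{\label{tab:summary} Predicted low-field resonances of $^3$He*--$^4$He*. Fields are in mT and lengths in $a_0$. The nominal values assume complete ionization in the $S=0,1$ potentials. The last two columns follow from Eqs.~(\ref{eq:exist}) and (\ref{eq:lower}) and hold for all singlet and triplet phases. They do not include the uncertainty of $E_2$ or the error of the model.}
\begin{tabular}{ccccccc}
\hline\hline
 & & \multicolumn{3}{c}{nominal} & \multicolumn{2}{c}{bounds}\\
channel & $M$ & $B_0$ & $\gamma$ & $a_\mt{res}$ & $B_0$ & $|a(B_0)|$\\
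\hline\\[-2ex]
d+A & $+\frac12$ & 0.498 & 0.023 & 4300 & 0.488--0.508 & $>2000$\\[.5ex]
c+A & $-\frac12$ & 0.963 & 0.14 & 4000 & 0.90--1.03 & $>1800$\\[.5ex]
d+B & $+\frac32$ & 1.48 & 0.33 & 3600 & 1.35--1.64 & $>1600$\\[.5ex]
b+A & $-\frac32$ & 3.48 & 1.7 & 2400 & 2.8--4.4 & $>900$\\[.5ex]
\hline\hline
\end{tabular}
\end{table}

\subsection*{Accuracy of the model}

The bounds above are exact consequences of Eqs.~(\ref{eq:a})--(\ref{eq:KF}) and (\ref{eq:half}). For the terms that the model omits we give estimates, not bounds.

The matrix $K$ was taken to be independent of energy. An energy shift $t^2\bar E$ changes the phase accumulated inside $r_0$ by about $t^2r_0^4/(8r_6^2\ab^2)\approx4\times10^{-3}t^2$. For the Zeeman energies this is 1\% of the quadratic term in Eq.~(\ref{eq:chi}). For the hyperfine energy it amounts to 0.03~rad. That error affects $K_{3/2}$, $K_{1/2}$ and $X_h$, for which we have allowed wide ranges, but it does not affect $K_{5/2}$.

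Higher dispersion terms change the slope of $\chi$ by about $C_8/(C_6r_6^2)\approx1\%$. This cancels in $B_0$ at leading order, because $K_2$ is fixed by $E_2$ through the same function. The $t^4$ term of Eq.~(\ref{eq:chi}) is negligible for d+A, and is a correction at the percent level for b+A.

The field mixes the two hyperfine manifolds with an amplitude $\sqrt2\,\delta/E_\mt{hf}$. This is $0.001$ at the d+A resonance and $0.007$ at the b+A resonance, in both cases less than a tenth of $\sigma$. The magnetic dipole--dipole interaction has no matrix elements between $s$ waves, and its length scale $\alpha^2(\mu/m_e)a_0=0.17\,a_0$ is far smaller than $\ab$.

We thus expect a model error in $B_0$ below 1\% for d+A, and of a few percent for b+A. In addition, all positions are nearly proportional to $E_2$, so an error of 1\% in $a_2$ shifts them by about 2\%.

\section{Concluding remarks}

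We have shown that the quintet halo state of $^3$He*--$^4$He* produces a Feshbach resonance below 5~mT in each of the four unstretched $f=\frac32$ channels that are stable against spin exchange. The resonances survive Penning ionization because the halo state is a pure quintet state at zero field, and remains nearly so until it reaches the threshold. For the same reason they are insensitive to the singlet and triplet potentials. These potentials left an uncertainty of about 40\% in the position of the broad resonance proposed in Ref.~\cite{goosen:10}. For the d+A resonance they leave 2\%.

The resonances do not offer loss-free tuning. The scattering length stays finite, and near its maximum ionization is about as fast as elastic scattering at microkelvin temperatures. They are therefore suited to experiments with short interaction times, and to experiments that require a strong and switchable two-body loss.

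A measurement of the d+A resonance would also be of spectroscopic value. By Eq.~(\ref{eq:bD}) its position fixes $K_2$ to within $\sigma^2$, and hence $a_2$ to about 1\%, whereas the present measurement has an uncertainty of order 10\%~\cite{kannan:24}. The widths would give information on $K_{3/2}$ and $K_{1/2}$, and thus on the ionizing potentials. We have not solved the coupled equations numerically. A close-coupled calculation for the d+A and c+A channels would be a direct test of Table~\ref{tab:summary}.

\end{document}
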